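\documentclass[a4paper,reqno]{amsart}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pt}{\Pi_T}
\newcommand{\Dx}{\Delta x}
\newcommand{\Dp}{D_+}
\newcommand{\Dm}{D_-}
\newcommand{\eps}{\varepsilon}
\newcommand{\test}{\varphi}
\newcommand{\tc}{\tilde c}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\udx}{u_{\Dx}}
\newcommand{\Rdx}{R_{\Dx}}
\newcommand{\Sdx}{S_{\Dx}}
\newcommand{\Gdx}{G_{\Dx}}
\newcommand{\ddx}{\delta_{\Dx}}
\newcommand{\oR}{\overline{R}}
\newcommand{\oS}{\overline{S}}
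\newcommand{\oG}{\overline{G}}
\newcommand{\weakto}{\rightharpoonup}
\DeclareMathOperator{\sign}{sign}

\title[An energy proof of convergence]{An energy proof of convergence of an upwind scheme
for a nonlinear variational wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Holden, Karlsen, and Risebro that
a semi-discrete upwind scheme for $u_{tt}-c(u)(c(u)u_x)_x=0$ converges, along a
subsequence, to a weak solution. The speed $c$ is Lipschitz continuous, nondecreasing,
and lies between two positive constants. The Riemann invariants $u_t\pm c(u)u_x$ are
initially nonpositive and belong to $L^1(\R)\cap L^{3+q}(\R)$, $q\ge0$. The scheme cannot
gain energy, while the signs of $c'$ and $u_t$ prevent a weak limit from losing any.
This forces strong convergence. Neither Young measures nor compensated compactness is
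needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The subject of this note is the Cauchy problem
\begin{equation}\label{eq:wave}
  \begin{gathered}
    u_{tt}-c(u)\big(c(u)u_x\big)_x=0,\\
    u(x,0)=u_0(x),\qquad u_t(x,0)=v_0(x),
  \end{gathered}
\end{equation}
posed on $\Pt=\R\times[0,T)$ for an arbitrary $T>0$.

The equation describes critical points of the action $\iint(u_t^2-c^2(u)u_x^2)\,dxdt$. It
governs planar waves in the director field of a nematic liquid crystal, with $u$ the
angle of the director \cite{Saxton,HS}. Smooth solutions can break down in finite time
\cite{GHZ}, so a global theory has to allow weak solutions.

For monotone $c$, Zhang and Zheng constructed such solutions by means of Young measures,
first for rarefactive data \cite{ZZ01} and later for more general data of finite energy
\cite{ZZ03,ZZ05}. Their method, div-curl lemma included, is also the basis of the recent
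work of Guelmame and Vovelle \cite{GV} on the stochastically forced equation. A second
line of research uses characteristic coordinates. For smooth $c$ it gives existence and
uniqueness of conservative solutions \cite{BZ,BCZ}, and, if $c'>0$, existence of
dissipative ones \cite{BH}.

Holden, Karlsen, and Risebro \cite{HKR} introduced a semi-discrete upwind scheme for
\eqref{eq:wave} and proved that for rarefactive data a subsequence of the approximations
converges to a weak solution \cite[Thm.~3.19]{HKR}. We know of no later proof of this
theorem. Our purpose is to give a simpler one, for the same scheme and the same discrete
initial data. Numerical experiments can be found in \cite[Sec.~4]{HKR}.

\medskip
We use the solution concept of \cite{HKR}. The number $q\ge0$ is fixed.

\begin{definition}\label{def:weak}
A function $u\in C(\Pt)$ is a weak solution of \eqref{eq:wave} if
$u\in L^\infty(0,T;W^{1,p}(\R))$ and $u_t\in L^\infty(0,T;L^p(\R))$ for $1\le p\le 3+q$, if
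\begin{equation}\label{eq:weak}
  \iint_{\Pt}\big(u_t\test_t-c^2(u)u_x\test_x-c(u)c'(u)u_x^2\test\big)\,dxdt=0
\end{equation}
for every $\test\in C_0^\infty(\R\times(0,T))$, and if, as $t\to0+$, we have
$u(\cdot,t)\to u_0$ in $L^2(\R)$ and $u_t(\cdot,t)\to v_0$ in the sense of distributions.
\end{definition}

In terms of $R=u_t+c(u)u_x$ and $S=u_t-c(u)u_x$, a smooth solution satisfies
\begin{equation}\label{eq:sys}
  R_t-c(u)R_x=\tc(u)(R^2-S^2),\qquad S_t+c(u)S_x=-\tc(u)(R^2-S^2),
\end{equation}
where $\tc=c'/(4c)$, and its energy $\int(R^2+S^2)\,dx$ is constant. The initial values are
\begin{equation}\label{eq:R0S0}
  R_0=v_0+c(u_0)u_0',\qquad S_0=v_0-c(u_0)u_0',
\end{equation}
and the data are called rarefactive if $R_0,S_0\le0$. Our standing assumption on $c$ is
Lipschitz continuity together with
\begin{equation}\label{eq:c}
  0<C_1\le c\le C_2,\qquad 0\le c'\le M_1.
\end{equation}
We fix a Borel version of $c'$ with values in $[0,M_1]$, and use the chain rule in the
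following form \cite{SV}: if $\phi$ is a bounded Borel function,
$\Phi(v)=\int_0^v\phi$, and $w$ is locally absolutely continuous, then
$\Phi(w)_x=\phi(w)w_x$ almost everywhere. For $c\in C^1$ the ordinary chain rule suffices.

\medskip
The difficulty is to pass to the limit in the last term of \eqref{eq:weak}. In \cite{HKR}
this takes four steps. One derives evolution inequalities for the weak limits of convex
functions of $R$ and $S$, and shows that the weak limits of $R^2$ and $S^2$ attain their
initial values. One then proves $\overline{RS}=\oR\,\oS$, where bars denote weak limits, by
Murat's lemma and the div-curl lemma. Finally, strong convergence is obtained by appeal to
the argument of Zhang and Zheng \cite{ZZ05}.

These steps can be bypassed, because only the sign of the possible error in the limit
equation matters. As $c'\ge0$, the term $cc'u_x^2$ is a square. By weak lower
semicontinuity, any limit $u$ of the scheme therefore satisfies
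\[
  u_{tt}-c(u)\big(c(u)u_x\big)_x=-\mu\qquad\text{for some }\mu\ge0 .
\]
For rarefactive data we also have $u_t\le0$. Multiplying by $u_t$, we expect that
\[
  \frac{d}{dt}\,\frac12\int_\R\big(u_t^2+c^2(u)u_x^2\big)\,dx=-\int_\R\mu u_t\,dx\ge0,
\]
and one mollification justifies this. So the limit has at least the initial energy,
whereas the approximations have at most their initial energy. Weak convergence in $L^2$ is
then strong convergence, and $\mu=0$. The result is Theorem~\ref{thm:main}.

The individual tools are known. The invariance of the region $R,S\le0$ and the $L^p$
estimates go back to \cite{ZZ01}, and their discrete forms to \cite{HKR}. Comparing
$\overline{R^2}+\overline{S^2}$ with $\oR^2+\oS^2$, the latter being controlled by
mollification, is also part of the method of Zhang and Zheng. Lemma~\ref{lem:transport} is
a special case of the commutator theory of Friedrichs \cite{Friedrichs} and DiPerna and
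Lions \cite{DL}. Deducing strong from weak convergence through an energy identity is a
classical device, see, e.g., \cite{Ball}. What we add is that the inequality $\mu\ge0$
suffices, so that neither $\overline{RS}$ nor any equation for $\overline{R^2}$ or
$\overline{S^2}$ is required. All lemmas are proved below. Along the way we include the
endpoint $q=0$, avoid any use of continuity of $c'$, and adjust two of the a priori
statements in \cite{HKR}, see Remark~\ref{rem:fix}.

\section{The difference scheme}\label{sec:scheme}

Let $\Dx>0$, $x_j=j\Dx$, $x_{j\pm1/2}=x_j\pm\frac12\Dx$, and $I_j=[x_{j-1/2},x_{j+1/2})$.
We write $D_\pm K_j=\pm(K_{j\pm1}-K_j)/\Dx$ for sequences, and likewise
$D_\pm K(x)=\pm(K(x\pm\Dx)-K(x))/\Dx$ for functions. The step function whose value on
$I_j$ is the average of $w$ over $I_j$ is denoted by $Aw$, and $\norm{\cdot}_p$ is the
norm of $L^p(\R)$.

The scheme of \cite{HKR} discretizes \eqref{eq:sys} as
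\begin{align}
  R_j'-c_{j+1/2}\Dp R_j&=\tc_j(R_j^2-S_j^2),\label{eq:R}\\
  S_j'+c_{j-1/2}\Dm S_j&=-\tc_j(R_j^2-S_j^2),\label{eq:S}
\end{align}
for $j\in\Z$. With $F(u)=\int_0^u2c(v)\,dv$, the coefficients are determined by
\begin{gather}
  F(u_{j+1/2})=\Dx\sum_{i\le j}(R_i-S_i),\qquad c_{j+1/2}=c(u_{j+1/2}),\label{eq:uj}\\
  \Dp c_{j-1/2}=2\tc_j(R_j-S_j).\label{eq:tc}
\end{gather}
In \cite{HKR}, $\tc_j$ is written in terms of intermediate values chosen so that
\eqref{eq:tc} holds. The scheme is the same, since it involves only the product
$\tc_j(R_j-S_j)$. We put $\tc_j=0$ if $R_j=S_j$. Let $\kappa=M_1/(4C_1)$. The function
$c\circ F^{-1}$ is nondecreasing with Lipschitz constant at most $2\kappa$, so
\begin{equation}\label{eq:kappa}
  0\le\tc_j\le\kappa .
\end{equation}
By \eqref{eq:tc} and the discrete product rule, the scheme has the conservative form
\begin{equation}\label{eq:cons}
  \begin{aligned}
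    R_j'-\Dp(c_{j-1/2}R_j)&=-\tc_j(R_j-S_j)^2,\\
    S_j'+\Dm(c_{j+1/2}S_j)&=-\tc_j(R_j-S_j)^2.
  \end{aligned}
\end{equation}
The initial values, again as in \cite{HKR}, are
\begin{equation}\label{eq:init}
  R_j(0),\ S_j(0)=\frac1{\Dx}\int_{I_j}\big(v_0(x)\pm c(u_0(x_j))u_0'(x)\big)\,dx,
\end{equation}
with the plus sign for $R_j$ and the minus sign for $S_j$. Let $\Rdx$ and $\Sdx$ be the
functions equal to $R_j(t)$ and $S_j(t)$ for $x\in I_j$. The approximate solution $\udx$
is defined by
\begin{equation}\label{eq:udx}
  F(\udx(x,t))=\int_{-\infty}^x(\Rdx-\Sdx)(y,t)\,dy .
\end{equation}
Thus $F(\udx)$ is linear in $x$ on each $I_j$, and $\udx(x_{j+1/2},t)=u_{j+1/2}(t)$.

\begin{hypothesis}\label{hyp}
For some $q\ge0$ we have $u_0\in W^{1,1}(\R)\cap W^{1,3+q}(\R)$ and
$v_0\in L^1(\R)\cap L^{3+q}(\R)$. The functions \eqref{eq:R0S0} satisfy $R_0,S_0\le0$
almost everywhere.
\end{hypothesis}

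This hypothesis is in force from now on.

\begin{lemma}\label{lem:data}
As $\Dx\to0$, we have $\Rdx(\cdot,0)\to R_0$ and $\Sdx(\cdot,0)\to S_0$ in $L^p(\R)$ for
$1\le p\le3+q$, and
\[
  0\le\ddx:=\sup_j\max\{R_j(0),S_j(0)\}\to0 .
\]
\end{lemma}

\begin{proof}
The cell averages $AR_0$ and $AS_0$ are nonpositive and converge to $R_0$ and $S_0$ in
$L^p(\R)$. On $I_j$ they differ from $R_j(0)$ and $S_j(0)$ by at most
\[
  \frac1{\Dx}\int_{I_j}\abs{c(u_0(x_j))-c(u_0)}\abs{u_0'}\,dx
  \le\frac{M_1}{\Dx}\Big(\int_{I_j}\abs{u_0'}\,dx\Big)^2
  \le M_1\int_{I_j}\abs{u_0'}^2\,dx=:e_j .
\]
Since $u_0'\in L^2(\R)$, both $\sup_je_j$ and $\Dx\sum_je_j$ tend to zero. The differences
thus tend to zero in $L^1\cap L^\infty$, and $\ddx\le\sup_je_j$. Finally, $\ddx\ge0$
because the sequences are summable.
\end{proof}

\begin{lemma}\label{lem:local}
The problem \eqref{eq:R}--\eqref{eq:tc}, \eqref{eq:init} has a unique maximal $C^1$ solution
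with values in $\ell^1\times\ell^1$. It exists for as long as its norm stays bounded.
\end{lemma}

\begin{proof}
By \eqref{eq:uj}, the map $(R,S)\mapsto\{c_{j+1/2}\}$ is Lipschitz from
$\ell^1\times\ell^1$ to $\ell^\infty$. By \eqref{eq:tc},
$\tc_j(R_j^2-S_j^2)=\frac12(\Dp c_{j-1/2})(R_j+S_j)$. Hence the scheme expresses $(R',S')$
as a bounded bilinear function of $\{c_{j+1/2}\}\in\ell^\infty$ and
$(R,S)\in\ell^1\times\ell^1$. This vector field is Lipschitz on bounded sets, and the
Picard--Lindel\"of theorem applies.
\end{proof}

\section{Convergence analysis}\label{sec:conv}

For $p\ge1$ let $f(z)=\abs{z}^p$, with $f'(0)=0$, and define
\begin{align*}
  N_p(t)&=\Dx\sum_j\big(f(R_j(t))+f(S_j(t))\big),\\
  H_p(r,s)&=(r-s)\big[(r+s)(f'(r)-f'(s))-2(f(r)-f(s))\big].
\end{align*}

\begin{lemma}\label{lem:H}
The function $N_p$ is locally Lipschitz, and for almost every $t$,
\[
  N_p'\le\Dx\sum_j\tc_jH_p(R_j,S_j).
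\]
\end{lemma}

\begin{proof}
Convexity gives $f'(R_j)\Dp R_j\le\Dp f(R_j)$ and $f'(S_j)\Dm S_j\ge\Dm f(S_j)$. Hence, for
almost every $t$,
\begin{multline*}
  \frac{d}{dt}\big(f(R_j)+f(S_j)\big)\le c_{j+1/2}\Dp f(R_j)-c_{j-1/2}\Dm f(S_j)\\
  +\tc_j(R_j^2-S_j^2)\big(f'(R_j)-f'(S_j)\big).
\end{multline*}
We may sum over $j$, since the solution is $C^1$ in $\ell^1\times\ell^1$. Summation by
parts turns the first two terms on the right into
$-\sum_j(\Dp c_{j-1/2})(f(R_j)-f(S_j))$, and \eqref{eq:tc} gives the claim.
\end{proof}

\begin{corollary}\label{cor:energy}
The discrete solution exists for all $t\ge0$, and
\begin{equation}\label{eq:energy}
  N_2(t)\le N_2(0),\qquad N_1(t)\le N_1(0)+4\kappa tN_2(0).
\end{equation}
\end{corollary}

\begin{proof}
We have $H_2=0$ and $H_1(r,s)=-(r-s)^2(\sign r+\sign s)\le4(r^2+s^2)$. Now use
\eqref{eq:kappa} and Lemmas~\ref{lem:H} and~\ref{lem:local}.
\end{proof}

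\begin{lemma}\label{lem:sign}
Let $\Dx$ be so small that $4\kappa T\ddx<1$. Then, for $0\le t\le T$,
\begin{equation}\label{eq:sign}
  R_j(t),\ S_j(t)\le2\ddx,\qquad j\in\Z,
\end{equation}
and $N_p(t)\le e^{2p}N_p(0)$ for every $p>2$.
\end{lemma}

\begin{proof}
Take $\delta>\ddx$ with $4\kappa T\delta<1$. Suppose that the continuous function
$m(t)=\sup_j\max\{R_j(t),S_j(t)\}$ reaches $\delta(1+t/T)$ for the first time at
$t_0\in(0,T]$. The supremum is then positive, hence attained. If $R_j(t_0)=m(t_0)$, then
$\Dp R_j(t_0)\le0$, and \eqref{eq:R} gives the contradiction
\[
  \delta/T\le R_j'(t_0)\le\kappa\,m(t_0)^2\le4\kappa\delta^2<\delta/T .
\]
If $S_j(t_0)=m(t_0)$, then $\Dm S_j(t_0)\ge0$, and \eqref{eq:S} gives the same
contradiction. So $m\le2\delta$ on $[0,T]$. Letting $\delta\downarrow\ddx$ proves
\eqref{eq:sign}.

For $p>2$ we have
\[
  H_p(r,s)=(p-2)(r-s)\big(\abs r^p-\abs s^p\big)
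  +p\,(r-s)rs\big(\abs r^{p-2}-\abs s^{p-2}\big).
\]
Let $r,s\le d$, where $d=2\ddx$. By symmetry we may assume $\abs r\ge\abs s$. If $r\ge0$,
then $0\le r-s\le2d$, and so $H_p\le4pd\abs r^p$. If $r<0$, then $r-s\le0$, so the first
term is nonpositive. The second is at most $2pd\abs r^p$, because $0\le(r-s)r\le2r^2$ and
$s\le d$. Lemma~\ref{lem:H} now gives $N_p'\le8p\kappa\ddx N_p$, and Gronwall's inequality
finishes the proof.
\end{proof}

By Lemma~\ref{lem:data}, Corollary~\ref{cor:energy}, Lemma~\ref{lem:sign}, and
interpolation, there is a constant $C$ such that, for all small $\Dx$,
\begin{equation}\label{eq:Lp}
  \norm{\Rdx(\cdot,t)}_p+\norm{\Sdx(\cdot,t)}_p\le C,\qquad 0\le t\le T,\quad 1\le p\le3+q .
\end{equation}
Fix any sequence $\Dx\to0$. Its subsequences will not be relabeled.

\begin{lemma}\label{lem:compact}
Along a subsequence, $\udx\to u$ locally uniformly on $\R\times[0,T]$, while
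$\Rdx\weakto\oR$ and $\Sdx\weakto\oS$ in $L^2(\Pt)$. The limits $\oR$ and $\oS$ are
nonpositive and lie in $L^\infty(0,T;L^p(\R))$ for $1\le p\le3+q$. Moreover,
\begin{equation}\label{eq:deriv}
  u(\cdot,0)=u_0,\qquad u_t=\tfrac12(\oR+\oS),\qquad c(u)u_x=\tfrac12(\oR-\oS).
\end{equation}
\end{lemma}

\begin{proof}
Subtract the two equations in \eqref{eq:cons} and sum over all indices up to $j$. The sum
telescopes, and we get
\begin{equation}\label{eq:nodal}
  \frac{d}{dt}F(u_{j+1/2})=c_{j+1/2}(R_{j+1}+S_j),\qquad\text{that is,}\qquad
  u_{j+1/2}'=\tfrac12(R_{j+1}+S_j).
\end{equation}
Thus $\partial_tF(\udx)$ is the piecewise linear interpolant of the values
$c_{j+1/2}(R_{j+1}+S_j)$, while $\partial_xF(\udx)=\Rdx-\Sdx$. By \eqref{eq:Lp}, the
gradient of $\udx$ is bounded in $L^3(\Pt)$. By \eqref{eq:Lp} with $p=1$, $\udx$ itself is
uniformly bounded. On a rectangle, $W^{1,3}$ embeds compactly in the continuous functions,
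so a subsequence of $\udx$ converges locally uniformly.

The weak limits $\oR$ and $\oS$ exist by \eqref{eq:Lp} and are nonpositive by
\eqref{eq:sign}. They inherit the bounds \eqref{eq:Lp} for almost every $t$, since each of
these bounds defines a closed convex subset of $L^2(\Pt)$.

Lemma~\ref{lem:data} with $p=1$ gives
$F(u(x,0))=\int_{-\infty}^x2c(u_0)u_0'\,dy=F(u_0(x))$. Let $\udx^\pm$ be the step functions
equal to $u_{j\pm1/2}$ on $I_j$. They also converge to $u$ locally uniformly. The other two
identities in \eqref{eq:deriv} are the distributional limits of
\[
  \partial_t\udx^+(x,t)=\tfrac12\big(\Rdx(x+\Dx,t)+\Sdx(x,t)\big),\qquad
  \partial_xF(\udx)=\Rdx-\Sdx .\qedhere
\]
\end{proof}

Next we pass to the limit in the scheme, without identifying the limit of the source term.
An equation is said to hold with initial value $w_0$ if it holds against all
$\test\in C_0^\infty(\R\times[0,T))$, with the boundary term $\int w_0\test(\cdot,0)\,dx$
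included.

\begin{lemma}\label{lem:limit}
Along a further subsequence, the functions
\begin{equation}\label{eq:G}
  \Gdx=\tfrac12\,c(\udx)_x\,(\Rdx-\Sdx)
\end{equation}
converge weakly in $L^{3/2}(\Pt)$ to a function $\oG$. We have
\begin{equation}\label{eq:limit}
  \oR_t-\big(c(u)\oR\big)_x=-\oG,\qquad \oS_t+\big(c(u)\oS\big)_x=-\oG,
\end{equation}
with initial values $R_0$ and $S_0$, and
\begin{equation}\label{eq:mu}
  \mu:=\oG-\tfrac12\,c(u)_x\,(\oR-\oS)\ge0\quad\text{almost everywhere.}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:Lp}, $\Gdx$ is bounded in $L^{3/2}(\Pt)$, which gives $\oG$. On $I_j$ the
factor $\Rdx-\Sdx$ is constant and the average of $c(\udx)_x$ is $\Dp c_{j-1/2}$. By
\eqref{eq:tc}, therefore, $A\Gdx=\tc_j(R_j-S_j)^2$ on $I_j$. For
$\test\in C_0^\infty(\R\times[0,T))$, the first equation in \eqref{eq:cons} now yields
\[
  \iint_{\Pt}\big(\Rdx\test_t-c(\udx^-)\Rdx\Dm\test-\Gdx A\test\big)\,dxdt
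  +\int_\R\Rdx(x,0)\test(x,0)\,dx=0 .
\]
Here $c(\udx^-)\Dm\test\to c(u)\test_x$ and $A\test\to\test$ uniformly, with supports in a
fixed compact set. Letting $\Dx\to0$ gives the equation for $\oR$. The one for $\oS$
follows in the same way.

Let $\Gamma(v)=\int_0^v\sqrt{cc'}$, which is a Lipschitz function by \eqref{eq:c}. Since
$\Rdx-\Sdx=2c(\udx)\partial_x\udx$ and $\oR-\oS=2c(u)u_x$, the chain rule gives
\[
  \Gdx=\big(\Gamma(\udx)_x\big)^2,\qquad
  \tfrac12\,c(u)_x\,(\oR-\oS)=\big(\Gamma(u)_x\big)^2 .
\]
The functions $\Gamma(\udx)_x$ are bounded in $L^2(\Pt)$ and converge to $\Gamma(u)_x$ as
distributions, hence weakly in $L^2(\Pt)$. For any bounded measurable $B\subset\Pt$, weak
lower semicontinuity of the norm gives
\[
  \iint_B\oG\,dxdt=\lim_{\Dx\to0}\iint_B\big(\Gamma(\udx)_x\big)^2\,dxdt
  \ge\iint_B\big(\Gamma(u)_x\big)^2\,dxdt .
\]
This proves \eqref{eq:mu}.
\end{proof}

To compute the energy of the limit we need the following standard fact about linear
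transport.

\begin{lemma}\label{lem:transport}
Let $b\in L^\infty(\Pt)$ with $b_x\in L^3(\Pt)$, and let $h\in L^{3/2}(\Pt)$. Suppose that
$w\in L^2(\Pt)\cap L^3(\Pt)$ solves $w_t+(bw)_x=h$ with initial value $w_0\in L^2(\R)$.
Then, for almost every $t\in(0,T)$,
\[
  \norm{w(\cdot,t)}_2^2=\norm{w_0}_2^2+\int_0^t\!\!\int_\R\big(2hw-b_xw^2\big)\,dxd\tau .
\]
\end{lemma}

\begin{proof}
Let $\rho$ be a standard mollifier, and let a superscript $\eps$ denote convolution in $x$
with $\eps^{-1}\rho(\cdot/\eps)$. Then $w^\eps_t=h^\eps-(bw)^\eps_x$ belongs to
$L^1(0,T;L^2(\R))$. Hence $w^\eps$ is absolutely continuous in time with values in
$L^2(\R)$, and starts from $w_0^\eps$. Write its equation as
$w^\eps_t+bw^\eps_x=h^\eps-r^\eps$, where, suppressing $t$,
\[
  r^\eps(x)=(bw)^\eps_x-bw^\eps_x
  =\int_\R\rho'(z)\,\frac{b(x-\eps z)-b(x)}{\eps}\,w(x-\eps z)\,dz .
\]
For fixed $z$, the difference quotient has norm at most $\abs z\norm{b_x}_{L^3(\Pt)}$ in
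$L^3(\Pt)$ and converges there to $-zb_x$. The translate of $w$ converges to $w$ in
$L^3(\Pt)$. Since $-\int z\rho'(z)\,dz=1$, H\"older's inequality and dominated convergence
in $z$ show that $r^\eps\to b_xw$ in $L^{3/2}(\Pt)$. Multiplying the equation by $2w^\eps$
and integrating, we find
\[
  \norm{w^\eps(\cdot,t)}_2^2=\norm{w_0^\eps}_2^2
  +\int_0^t\!\!\int_\R\big(2(h^\eps-r^\eps)w^\eps+b_x(w^\eps)^2\big)\,dxd\tau .
\]
As $w^\eps\to w$ in $L^3(\Pt)$ and $h^\eps\to h$ in $L^{3/2}(\Pt)$, the lemma follows by
letting $\eps\to0$ along a sequence.
\end{proof}

We come to the main step. Let $E_0=\norm{R_0}_2^2+\norm{S_0}_2^2$.

\begin{lemma}\label{lem:strong}
We have $\Rdx\to\oR$ and $\Sdx\to\oS$ strongly in $L^2(\Pt)$, and $\mu=0$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:transport} to the two equations \eqref{eq:limit}, with $b=\mp c(u)$
and $h=-\oG$, and add the results. For almost every $t$,
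\begin{equation}\label{eq:key}
  \begin{aligned}
    \int_\R\big(\oR^2+\oS^2\big)(x,t)\,dx
    &=E_0+\int_0^t\!\!\int_\R\Big(c(u)_x\big(\oR^2-\oS^2\big)-2\oG(\oR+\oS)\Big)\,dxd\tau\\
    &=E_0-2\int_0^t\!\!\int_\R(\oR+\oS)\,\mu\,dxd\tau\ \ge\ E_0,
  \end{aligned}
\end{equation}
because $\oR+\oS\le0$ and $\mu\ge0$. On the other hand, $N_2(t)\le N_2(0)$ by
\eqref{eq:energy}, and $N_2(0)\to E_0$ by Lemma~\ref{lem:data}. Therefore
\[
  \limsup_{\Dx\to0}\iint_{\Pt}\big(\Rdx^2+\Sdx^2\big)\,dxdt\le TE_0
  \le\iint_{\Pt}\big(\oR^2+\oS^2\big)\,dxdt .
\]
In the Hilbert space $L^2(\Pt)^2$, this inequality and weak convergence imply strong
convergence.

The factor $c(\udx)_x$ in \eqref{eq:G} is bounded in $L^2(\Pt)$, so it converges weakly to
$c(u)_x$. The other factor converges strongly. Hence $\oG=\frac12c(u)_x(\oR-\oS)$, that is,
$\mu=0$.
\end{proof}

We can now state and prove the theorem of \cite{HKR}.

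\begin{theorem}\label{thm:main}
Let $c$ be Lipschitz continuous and satisfy \eqref{eq:c}, and let Hypothesis~\ref{hyp}
hold. Then the scheme \eqref{eq:R}--\eqref{eq:tc} with initial values \eqref{eq:init} has a
unique global solution in $\ell^1\times\ell^1$. Every sequence $\Dx\to0$ has a subsequence
along which $\udx$ converges, locally uniformly on $\R\times[0,T]$, to a weak solution $u$
of \eqref{eq:wave} in the sense of Definition~\ref{def:weak}. Along this subsequence,
\[
  \Rdx\to u_t+c(u)u_x,\qquad \Sdx\to u_t-c(u)u_x\qquad\text{in }L^2(\Pt),
\]
and $2\int_\R(u_t^2+c^2(u)u_x^2)\,dx=E_0$ for almost every $t$.

In particular, all this holds if $u_0\in W^{1,1}(\R)$, $v_0\in L^1(\R)$, and
$-M\le R_0,S_0\le0$ for some constant $M$.
\end{theorem}

\begin{proof}
Global existence is Corollary~\ref{cor:energy}. The convergence statements are
Lemmas~\ref{lem:compact} and~\ref{lem:strong}, and the energy identity is \eqref{eq:key}
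with $\mu=0$. It remains to check Definition~\ref{def:weak}.

By Lemma~\ref{lem:compact}, $u$ is continuous and $u_t,u_x\in L^\infty(0,T;L^p(\R))$ for
$1\le p\le3+q$. Hence $\norm{u(\cdot,t)-u_0}_p\le Ct$. This gives
$u\in L^\infty(0,T;W^{1,p}(\R))$ and the first initial condition. Since $\mu=0$, we have
$\oG=c(u)c'(u)u_x^2$. By \eqref{eq:deriv}, half the sum of the equations \eqref{eq:limit}
is
\[
  (u_t)_t-\big(c^2(u)u_x\big)_x=-c(u)c'(u)u_x^2,
\]
with initial value $v_0$ for $u_t$. This contains \eqref{eq:weak}. It also shows that, with
$u_t$ modified on a null set of times,
\[
  \int_\R\big(u_t(x,t)-v_0(x)\big)\psi(x)\,dx
  =-\int_0^t\!\!\int_\R\big(c^2(u)u_x\psi'+c(u)c'(u)u_x^2\psi\big)\,dxd\tau
\]
for all $t$ and all $\psi\in C_0^\infty(\R)$. The right-hand side is $O(t)$, which gives the
second initial condition.

Under the assumptions of the last sentence of the theorem, $v_0=\frac12(R_0+S_0)$ and
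$u_0'=(R_0-S_0)/(2c(u_0))$ are bounded and integrable, and so is $u_0$. Thus
Hypothesis~\ref{hyp} holds for every $q\ge0$.
\end{proof}

\begin{remark}\label{rem:fix}
Our a priori estimates differ from those in the arXiv version of \cite{HKR} at two points.
First, it is stated there that the values \eqref{eq:init} are nonpositive. This can fail.
Suppose that $c$ is strictly increasing, that $R_0=0$ on $I_j$, and that $u_0$ is strictly
increasing on the left half of $I_j$ and constant on the right half. Then $R_j(0)>0$. This
is the reason for the quantity $\ddx$. Second, \cite[Lemma~3.4]{HKR} asserts that $N_p$
does not exceed its initial value for any $p\ge1$. For a nonpositive solution, however,
\eqref{eq:cons} gives $N_1'=2\Dx\sum_j\tc_j(R_j-S_j)^2$, so $N_1$ grows in general. The
linear bound in \eqref{eq:energy} takes the place of that assertion.
\end{remark}

\begin{remark}
The choice \eqref{eq:init} enters only through Lemma~\ref{lem:data}. The theorem therefore
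also holds when the scheme is started from the cell averages of $R_0$ and $S_0$, in which
case $\ddx=0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ball}
J.~M.~Ball, Global attractors for damped semilinear wave equations,
\emph{Discrete Contin. Dyn. Syst.} 10 (2004), 31--52.

\bibitem{BCZ}
A.~Bressan, G.~Chen, and Q.~Zhang, Unique conservative solutions to a variational wave
equation, \emph{Arch. Ration. Mech. Anal.} 217 (2015), 1069--1101.

\bibitem{BH}
A.~Bressan and T.~Huang, Representation of dissipative solutions to a nonlinear variational
wave equation, \emph{Commun. Math. Sci.} 14 (2016), 31--53.

\bibitem{BZ}
A.~Bressan and Y.~Zheng, Conservative solutions to a nonlinear variational wave equation,
\emph{Comm. Math. Phys.} 266 (2006), 471--497.

\bibitem{DL}
R.~J.~DiPerna and P.-L.~Lions, Ordinary differential equations, transport theory and
Sobolev spaces, \emph{Invent. Math.} 98 (1989), 511--547.

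\bibitem{Friedrichs}
K.~O.~Friedrichs, The identity of weak and strong extensions of differential operators,
\emph{Trans. Amer. Math. Soc.} 55 (1944), 132--151.

\bibitem{GHZ}
R.~T.~Glassey, J.~K.~Hunter, and Y.~Zheng, Singularities of a variational wave equation,
\emph{J. Differential Equations} 129 (1996), 49--78.

\bibitem{GV}
B.~Guelmame and J.~Vovelle, Global dissipative martingale solutions to the variational wave
equation with stochastic forcing, arXiv:2403.03034.

\bibitem{HKR}
H.~Holden, K.~H.~Karlsen, and N.~H.~Risebro, A convergent finite difference method for a
nonlinear variational wave equation, \emph{IMA J. Numer. Anal.} 29 (2009), 539--572.
Statement numbers refer to arXiv:0708.3736.

\bibitem{HS}
J.~K.~Hunter and R.~Saxton, Dynamics of director fields,
\emph{SIAM J. Appl. Math.} 51 (1991), 1498--1521.

\bibitem{Saxton}
R.~A.~Saxton, Dynamic instability of the liquid crystal director,
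\emph{Contemp. Math.} 100 (1989), 325--330.

\bibitem{SV}
J.~Serrin and D.~E.~Varberg, A general chain rule for derivatives and the change of
variables formula for the Lebesgue integral, \emph{Amer. Math. Monthly} 76 (1969),
514--520.

\bibitem{ZZ01}
P.~Zhang and Y.~Zheng, Rarefactive solutions to a nonlinear variational wave equation of
liquid crystals, \emph{Comm. Partial Differential Equations} 26 (2001), 381--419.

\bibitem{ZZ03}
P.~Zhang and Y.~Zheng, Weak solutions to a nonlinear variational wave equation,
\emph{Arch. Ration. Mech. Anal.} 166 (2003), 303--319.

\bibitem{ZZ05}
P.~Zhang and Y.~Zheng, Weak solutions to a nonlinear variational wave equation with general
data, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 22 (2005), 207--226.

\end{thebibliography}

\end{document}
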